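# Sharp bandwidth conditions for bootstrap tests of functional inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Song and Whang proved that their one-sided $L_p$ bootstrap test of functional inequalities is uniformly valid under a bandwidth condition stronger than $nh^{3d}\to\infty$. We weaken this condition for every $p$ and find the exact threshold for every integer $p$. For the sum statistic with bounded influence functions, the threshold is $nh^{2d}\to\infty$ if $p=1$ and $nh^{3d/2}\to\infty$ if $p=2$. If $p\ge3$, nothing beyond $nh^d\to\infty$ is needed. With nondegenerate variances, $nh^{3d/2}\to\infty$ suffices for every $p$. Below the thresholds the size tends to one.

## 1. The test and previous results

Let $\xi_i=(Y_i,X_i)$, $i\le n$, be i.i.d. with law $P$, where $X_i\in\mathbb R^d$. Let $\mathcal S=\mathcal X\times\mathcal T$ be compact, with Lebesgue measure $Q$. Unmarked integrals are over $\mathcal S$ against $Q$. The null hypothesis is $v_j(s)\le0$ for all $j\le J$ and $s=(x,\tau)\in\mathcal S$.

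As in Lee, Song and Whang [LSW], take estimators $\hat v_j$ with bandwidth $h$ and rates $r_{n,j}$, positive scales $\hat\sigma_j$, and population versions $v_{n,j},\sigma_{n,j}$. Stars refer to the nonparametric bootstrap. Put
$$
\hat u_j=\frac{r_{n,j}\hat v_j}{\hat\sigma_j},\quad u_j=\frac{r_{n,j}v_{n,j}}{\sigma_{n,j}},\quad \hat Z_j=\frac{r_{n,j}(\hat v_j-v_{n,j})}{\hat\sigma_j},\quad \hat Z_j^*=\frac{r_{n,j}(\hat v_j^*-\hat v_j)}{\hat\sigma_j^*}.
$$
Fix $p\in[1,\infty)$. The *sum statistic* uses $\Lambda(v)=\sum_j(v_j)_+^p$ and the *max statistic* uses $\Lambda(v)=\max_j(v_j)_+^p$. They coincide for $J=1$. Let $\Lambda_A$ be $\Lambda$ with the coordinates outside $A$ set to zero.

Given a contact-set threshold $\hat c$, let $\hat A(s)=\{j:\hat u_j(s)\ge-\hat c\}$ and
$$
\hat\theta=\int\Lambda(\hat u),\qquad \hat\theta^*=\int 1\{\max_j\hat u_j\le\hat c\}\,\Lambda_{\hat A}(\hat Z^*).
$$
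The choice $\hat c=\infty$ gives the least favorable version. Fix $\alpha\in(0,1/2)$ and $\eta>0$, and let $c_\alpha^*$ be the bootstrap $(1-\alpha)$-quantile of $\hat\theta^*$. The test rejects when
$$
\hat\theta>c^*:=\max\{c_\alpha^*,\ E^*\hat\theta^*+\eta h^{d/2}\}.
$$

Suppose the influence functions have $M\ge 2p+4$ moments, where $M=\infty$ means that they are bounded. Put $\gamma=M/(M-2)$, with $\gamma=1$ for $M=\infty$. Theorem 1 of [LSW] states that the test is uniformly valid if
$$
nh^{(2+\gamma)d+\nu}\to\infty\quad\text{for some }\nu>0.
$$
This is the best result I know for this test.

The related tests of Lee, Song and Whang (2013), Chang, Lee and Whang (2015) and Owusu (2026) assume $nh^{3d}\to\infty$. Owusu also identifies a standardized error of order $(nh^{3d/2})^{-1}$ in a plug-in centering. Weaker conditions are known for different problems. Mammen, Van Keilegom and Yu (2019) treat $L_2$ specification tests, and Cattaneo, Masini and Underwood (2026) obtain sup-norm bootstrap bands when $nh^{2d}\to\infty$, up to logarithms. Central limit theorems for $L_p$ functionals of kernel estimators go back to Horváth (1991) and Giné, Mason and Zaitsev (2003).

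## 2. Results

Write $\delta=h^d$ and $k=nh^d$. **Throughout, $h\to0$ and $k\to\infty$.** Let $b_s(\xi)\in\mathbb R^J$ be the jointly measurable influence function, let $\hat P$ be the empirical measure, and put
$$
Z_s=k^{-1/2}\sum_{i}\{b_s(\xi_i)-Pb_s\},\qquad Z_s^*=k^{-1/2}\sum_{i}\{b_s(\xi_i^*)-\hat Pb_s\}.
$$
We assume the following uniformly over a class $\mathcal P_n$ of null distributions.

* **(H1)** $b_s$ vanishes outside the window $W_s=\{\xi:|X-x|\le C_0h\}$, and $P|b_s|^r\le C_0^r\delta$ for all finite $r\in[2,M]$.
* **(H2)** $u\le0$ and $\sup_{s,j}|\hat\sigma_j/\sigma_{n,j}-1|=o_P(1)$. For some nonrandom $c_L=c_{n,L}\ge1$, we have $\sup_s|\hat Z|=o_P(c_L)$ and $P(\hat c\ge c_L)\to1$.
* **(H3)** The errors $\mathcal E=\|\hat Z-Z\|_{L^p(Q)}$ and $\mathcal E^*=\|\hat Z^*-Z^*\|_{L^p(Q)}$ satisfy $\mathcal E+E^*(\mathcal E^*\wedge1)=o_P(\sqrt\delta)$.

Condition (H1) is Assumptions A2 and A6(i) of [LSW], in the form in which they are used there (their Lemma B4). Condition (H2) follows from their A1(a), A3, A4(ii) and A5. Condition (H3) corresponds to their A1(b) and B1, with the $L^p$ norm replacing the sup norm. Their A6(ii), B2 and B3 are not needed.

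Their B1 is stated in bootstrap probability, but Case 2 of their proof also uses it inside the bootstrap mean. Condition (H3) makes this requirement explicit. Section 5 notes what holds with B1 read literally.

Some statements also use:

* **(ND)** $\operatorname{Cov}(Z_s)\succeq c_0I$ for all $s$, with $c_0>0$.

For the sum statistic it suffices that the diagonal entries be at least $c_0$, since the proofs then apply coordinatewise.

**Theorem 1 (validity).** Assume (H1)–(H3). Then
$$
\limsup_{n\to\infty}\sup_{P\in\mathcal P_n}P(\hat\theta>c^*)\le\alpha
$$
provided $nh^{\kappa d}\to\infty$, with $\kappa$ from any applicable row of this table.

| | Case | $\kappa$ |
|---|---|---|
| (a) | either statistic, any $p$ | $1+\gamma$ |
| (b) | sum statistic, any $p$ | $\max\{1+\gamma/p,\ 3/2\}$ |
| (c) | sum statistic, $p\ge3$ | $1$ |
| (d) | either statistic, any $p$, under (ND) | $3/2$ |

In all four cases [LSW] need $\kappa>2+\gamma$.

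To show sharpness, let $X$ be uniform on $[0,1]^d$ and let $Y\in\mathbb R^J$ be centered and independent of $X$. Take
$$
\hat v(x)=k^{-1}\sum_iY_i1\{|X_i-x|_\infty\le h/2\},\qquad \hat\sigma_j=1,\qquad r_{n,j}=\sqrt k,
$$
on $\mathcal X=[1/4,3/4]^d$, with no dependence on $\tau$. Let $\mathcal P(L)$ be the class of these laws with $\|Y\|_M\le L$.

Conditions (H1) and (H3) hold on $\mathcal P(L)$. Condition (H2) holds for $\hat c=\infty$. If $k\ge n^{2/M}\log n$, it also holds for every $\hat c$ allowed in [LSW]. The thresholds in part (i) below lie inside this range.

**Theorem 2 (necessity).**

(i) Consider the max statistic with $J\ge2$ and $\kappa=1+\gamma$, or the sum statistic with $p\le2\gamma$ and $\kappa=1+\gamma/p$. Let $\hat c$ be arbitrary. If $nh^{\kappa d}\not\to\infty$, then
$$
\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{P\in\mathcal P(L)}P(\hat\theta>c^*)=1.
$$
If $nh^{\kappa d}\to0$, the size tends to one for every $L>0$.

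(ii) Let $J=1$, $p\ne2$ and $Y\sim N(0,L^2)$, with $L$ fixed and large, so that (ND) holds. Assume (H2), and put $z=\Phi^{-1}(1-\alpha)$. Then
$$
P(\hat\theta>c^*)=1-\Phi\Big(z+\frac{t_n}{nh^{3d/2}}\Big)+o(1),
$$
where $t_n$ has the sign of $p-2$ and $|t_n|$ is bounded away from $0$ and $\infty$.

For example, take $p=1$ and $h\asymp n^{-1/(d+4)}$. Then [LSW] covers only $d=1$. Under (ND), Theorem 1 covers $d\le7$. For every $d\ge8$ the test fails at a fixed Gaussian law.

For nonlinear estimators the linearization error is typically of order $k^{-1/2}$, so (H3) itself requires $nh^{2d}\to\infty$. The next result avoids this restriction.

**Theorem 3 (nonlinear estimators).** Let $b_s$ consist of the first $J$ coordinates of a vector $\mathbf b_s$ satisfying (H1) with $M=\infty$. Define $\mathbf Z,\mathbf Z^*$ from $\mathbf b$. Assume (H2), and (ND) for $Z$. Assume (H3) with $Z,Z^*$ replaced by $Z+w,Z^*+w^*$, where
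$$
w_s=\frac{q_s(\mathbf Z_s,\mathbf Z_s)}{\sqrt k},\qquad w_s^*=\frac{q_s(\mathbf Z_s^*,\mathbf Z_s^*)+q_s'(\mathbf Z_s^*,\mathbf Z_s)}{\sqrt k},
$$
and $q_s,q_s'$ are nonrandom, uniformly bounded bilinear maps. Then the test is uniformly valid if $nh^{3d/2}/\log^2n\to\infty$.

With bounded responses, this covers the Nadaraya–Watson estimator and the studentized statistic simulated in [LSW]; see Section 7.

**What is not settled.** I do not determine the exact threshold for the sum statistic when $2\gamma<p<3$, a range containing no integer. For local polynomial quantile regression, the verification of the linearization in [LSW] itself needs $nh^{3d}\to\infty$, and I do not improve that verification.

**Plan and conventions.** The statistic fluctuates on the scale $\sqrt\delta$. Section 3 shows that the bootstrap reproduces these fluctuations whenever $k\to\infty$. What remains is a nonrandom centering error, which Section 4 bounds sharply.

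To obtain uniformity we argue along an arbitrary sequence $P\in\mathcal P_n$. The constants $C,c$ do not depend on $n$, $s$ or $P$. The letter $N$ denotes a standard normal variable or vector, independent of everything else.

## 3. Fluctuations

Let $A(s)\subset\{1,\dots,J\}$ be nonrandom and measurable, with arbitrary dependence on $n$. Put $f_s=\Lambda_{A(s)}$ and
$$
F(v)=\int f_s(v_s),\quad T=F(Z),\quad T^*=F(Z^*),\quad \omega_n^2=\operatorname{Var}(T)/\delta.
$$
For $R\in\{P,\hat P\}$ put $m_r(s)=R|b_s|^r/\delta$. Then $Em_r(s)\le C$ for finite $r\in[2,M]$. Rosenthal's inequality gives $Em_2(s)^{r/2}\le C$. It also bounds the $r$th moment of the normalized sum under $R$ by $C(m_2^{r/2}+k^{1-r/2}m_r)$. Hence
$$
E|Z_s|^r+E|Z_s^*|^r\le C. \tag{1}
$$

Call $H_s$ *local* if it is a function of the censored sample in which every observation outside $W_s$ is replaced by a fixed symbol.

**Lemma 4.** For an i.i.d. sample from any law $R$ and local variables $H_s$,
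$$
\operatorname{Var}\Big(\int H_s\Big)\le C\delta\int\operatorname{Var}(H_s).
$$
The constant depends only on $\mathcal S$ and the window radius divided by $h$.

*Proof.* Let $\Pi_s$ be conditional expectation given one censored observation. If $Rg=0$ and $R(W_s)\le1/2$, then
$$
\|\Pi_sg\|^2=R(g^21_{W_s})+\frac{(R(g1_{W_s}))^2}{1-R(W_s)}\le2R(g^21_{W_s}).
$$
If $R(W_s)>1/2$, then $\|\Pi_sg\|^2\le2R(W_s)\|g\|^2$. Since $Q\{s:\xi\in W_s\}\le C\delta$ for every $\xi$, we get $\int\|\Pi_sg\|^2\le C\delta\|g\|^2$.

Now center the $H_s$, and write $H=\int H_s=\sum_iD_i$ as a sum of Doob martingale differences. The variables $\Pi_s^{\otimes n}D_i$ are again martingale differences, so they are orthogonal. Apply the preceding bound in coordinate $i$, and contractivity in the other coordinates. This gives $\int\|\Pi_s^{\otimes n}H\|^2\le C\delta\|H\|^2$. Therefore
$$
\|H\|^2=\int\langle H_s,\Pi_s^{\otimes n}H\rangle\le\Big(\int\|H_s\|^2\Big)^{1/2}(C\delta)^{1/2}\|H\|.\qquad\square
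$$

**Proposition 5.** Under (H1), we have $\omega_n\le C$, $E\operatorname{Var}^*(T^*)\le C\delta$ and $\operatorname{Var}(E^*T^*)=o(\delta)$. Along any subsequence with $\omega_n\to\omega$,
$$
\frac{T-ET}{\sqrt\delta}\Rightarrow\omega N,\qquad \frac{T^*-E^*T^*}{\sqrt\delta}\Rightarrow\omega N\quad\text{conditionally, in probability}.
$$

*Proof.* The first two bounds follow from (1) and Lemma 4, applied to $P$ and conditionally to $\hat P$.

*Step 1: smoothing.* Given $\epsilon>0$, choose $g_A\in C_c^\infty$ with $|\Lambda_A(v)-g_A(v)|\le\epsilon(1+|v|)^{p+1}$. Put $g_s=g_{A(s)}$. By Lemma 4 and (1), replacing $f_s$ by $g_s$ changes both normalized statistics by at most $C\epsilon$ in $L^2$. In Steps 2–4, constants may depend on $\epsilon$.

*Step 2: comparing $\hat P$ with $P$.* Put $\Gamma_R(s,t)=\operatorname{Cov}_R(b_s,b_t)/\delta$. By (H1),
$$
\|(\hat P-P)b_s\|_2+\|(\hat P-P)b_sb_t^\top\|_2\le C\delta/\sqrt k.
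$$
Also $|Pb_s|\le C\sqrt\delta$, and $\int|Pb_s|\le P(C\delta\int|b_s|^2)^{1/2}\le C\delta$. For each $s$, the product $b_sb_t^\top$ vanishes outside a set of $t$ of measure $C\delta$. Consequently
$$
\sup_{s,t}E|\Gamma_{\hat P}-\Gamma_P|+\delta^{-1}E\iint|\Gamma_{\hat P}-\Gamma_P|\le Ck^{-1/2}. \tag{2}
$$
Moreover, $\pi(s)=\delta^{-1}\int|\Gamma_P(s,t)|\,Q(dt)$ is at most $C(1+|Pb_s|/\delta)$. Thus
$$
\int\pi\le C,\qquad \sup\pi\le C\delta^{-1/2}. \tag{3}
$$

For a sample from $R$, write $y_i(s)=k^{-1/2}(b_s(\xi_i)-Rb_s)$. Its covariances are $\Gamma_R/n$, and $E_R|y_i(s)|^3\le Cm_3(s)/(n\sqrt k)$. Let $\psi$ have bounded derivatives up to order three. Let $U$ be a sum of at most $2n$ independent vectors of the forms $(y(s),y(t))$, $(y(s),0)$ or $(0,y(t))$. Lindeberg replacement and (2) give
$$
E|E_{\hat P}\psi(U)-E_P\psi(U)|\le C_\psi k^{-1/2}. \tag{4}
$$

*Step 3: martingale approximation.* Work under either $R$. Put $S_i=\sum_{l\le i}y_l$ and
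$$
\phi_i(s)=E_R\nabla g_s\big(v+S_n(s)-S_i(s)\big)\Big|_{v=S_{i-1}(s)},\qquad \ell_i=\delta^{-1/2}\int\phi_i\cdot y_i.
$$
By Taylor's formula, the $i$th martingale difference of $\delta^{-1/2}\int g_s(S_n(s))$ is $\ell_i+e_i-E_{i-1}e_i$, where $|e_i|\le C\delta^{-1/2}\int|y_i|^2$. Locality, Hölder's inequality and Jensen's inequality give
$$
E_R\Big(\int|y_i|^r\Big)^{4/r}\le Ck^{-2}\delta^{4/r}\int m_4,\qquad r=1,2.
$$
Therefore
$$
\sum_iE_Re_i^2\le\frac Ck\int m_4,\qquad \sum_iE_R\ell_i^4\le\frac Cn\int m_4. \tag{5}
$$

*Step 4: predictable variance.* By (2), $\sum_iE_{i-1}\ell_i^2$ differs by $o(1)$ in $L^1$ from $n^{-1}\sum_iU_i$, where
$$
U_i=\delta^{-1}\iint\phi_i(s)^\top\Gamma_P(s,t)\phi_i(t).
$$
Changing one observation from $\xi$ to $\xi'$ changes $U_i$ by at most $Ck^{-1/2}\int(|b_s(\xi)|+|b_s(\xi')|)\pi(s)$. By locality and (3), $(\int|b_s|\pi)^2\le C\sqrt\delta\int|b_s|^2\pi$. The Efron–Stein inequality now gives
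$$
\operatorname{Var}_R(U_i)\le C\sqrt\delta\int m_2\pi,
$$
and the expectation of the right side tends to zero.

Each entry of $E_R\phi_i(s)\phi_i(t)^\top$ has the form $E_R\psi(U)$ of Step 2, with independent copies of $S_n-S_i$ in the two factors. By (3) and (4), $E|E_{\hat P}U_i-E_PU_i|\le Ck^{-1/2}$.

Under both laws, then, the predictable variance equals the same bounded number $n^{-1}\sum_iE_PU_i$, up to $o_P(1)$. By (5) and the martingale central limit theorem, both smoothed statistics are asymptotically normal with this variance. For the bootstrap, apply that theorem along subsequences on which the conditional errors vanish almost surely. Letting $\epsilon\downarrow0$ proves both limit statements.

*Step 5: the conditional mean.* The variable $E^*f_s(Z_s^*)$ depends only on $(b_s(\xi_i))_{i\le n}$, so it is local. By (1), (4) and boundedness of $g_s$, its variance is at most $C\epsilon^2+C_\epsilon k^{-1/2}$. Lemma 4 gives $\operatorname{Var}(E^*T^*)=o(\delta)$. $\square$

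## 4. The centering error

Define the nonrandom number $\Delta=ET^*-ET$. Fix $s$ and omit it from the notation. Let $y_i=k^{-1/2}(b(\xi_i)-Pb)$, and let $V_i+1$ be independent Poisson(1) variables, independent of the data. Put
$$
Z^\circ=\sum_iV_iy_i,\qquad \rho=k^{1/M-1/2}=k^{-1/(2\gamma)}.
$$
Since $EV^2=EV^3=1$, the vectors $Vy$ and $y$ have the same moments up to order three.

**Lemma 6.** $|Ef(Z^*)-Ef(Z^\circ)|\le Cn^{-1/2}=o(\sqrt\delta)$.

*Proof.* Let $S_m^*=k^{-1/2}\sum_{i\le m}(b(\xi_i^*)-\hat Pb)$ and $a_m=E^*f(S_m^*)$. Conditionally on the data, $S_m^*$ is a martingale and $S_m^*/m$ is a reverse martingale. Convexity and homogeneity of $f$ give $a_l\le a_m\le(m/l)^pa_l$ for $1\le l\le m$. Hence $|a_m-a_n|\le|(m/n)^p-1|a_n$ for all $m\ge0$.

For an independent $\Pi\sim\text{Poisson}(n)$, it follows that $|Ef(S_\Pi^*)-Ef(Z^*)|\le Cn^{-1/2}$. Taking $V_i+1$ to be the resampling counts,
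$$
S_\Pi^*=Z^\circ-\frac{\Pi-n}{n}Z. \tag{6}
$$
The last term is $O(n^{-1/2})$ in $L^p$, so Hölder's inequality finishes the proof. $\square$

The next lemma gives a $1/n$ bound for nonsmooth convex functions, with no Cramér condition. The use of a moment-matched variable with a Gaussian component follows Zhilova (2020). The induction is of the kind used by Bolthausen (1984).

**Lemma 7.** Let $\zeta$ and $\tilde\zeta=N/\sqrt2+\zeta'$ be centered vectors in $\mathbb R^J$ with identity covariance and equal third moments. Suppose $\beta\ge1$ and
$$
E|\zeta|^r+E|\tilde\zeta|^r\le K\beta^{(r-2)/2},\qquad 2\le r\le p+4.
$$
Let $S_n,\tilde S_n$ be sums of $n$ independent copies, divided by $\sqrt n$. Let $a_n$ be the supremum of $|Ef(S_n)-Ef(\tilde S_n)|$ over convex $f$ with $|f(v)|\le(1+|v|)^p$. Then
$$
a_n\le C(J,p,K)\,\beta/n\qquad\text{for }n\ge\beta.
$$

*Proof.* For $n\ge\beta$, sums of at most $n$ of the vectors $\zeta,\tilde\zeta,\zeta'$, divided by $\sqrt n$, have bounded moments up to order $p+4$. A measurable subgradient of $f$ satisfies $|\nabla f(v)|\le C(1+|v|)^{p-1}$. Put
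$$
D(v,u)=f(v+u)-f(v)-\nabla f(v)\cdot u\ge0,\qquad \Omega(v,t)=\sup_{|u|\le t}D(v,u).
$$

*Step 1: smoothing.* We show that
$$
E\,\Omega(S_n,t)\le Ct^2(1+t)^{2p-2}\qquad\text{if }t^2\ge\beta/n. \tag{7}
$$
For $m\ge\beta$ and a unit vector $e$, the variable $e\cdot S_m$ has mean zero, variance one and bounded fourth moment. Hence $E(e\cdot S_m)_+$ is bounded below. By the Paley–Zygmund inequality, $P(e\cdot S_m\ge c)\ge c$ for some $c\in(0,1)$.

Take $m=\lceil nt^2/c^2\rceil$ and $U=n^{-1/2}\sum_{i=n+1}^{n+m}\zeta_i$. Then $P(e\cdot U\ge t)\ge c$ for every unit $e$. If $|u_0|\le t$, convexity shows that $\{u:D(v,u)\ge D(v,u_0)\}$ contains a half-space $\{e\cdot u\ge t\}$. Thus $c\,\Omega(v,t)\le ED(v,U)$, and
$$
c\,E\Omega(S_n,t)\le Ef(S_n+U)-Ef(S_n)\le Ef\big((1+m/n)S_n\big)-Ef(S_n).
$$
The second inequality is Jensen's, because $E[(1+m/n)S_n\mid S_n+U]=S_n+U$. Since $m/n\le Ct^2$, this proves (7).

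Taking $t=\epsilon(1+|N|)$ in (7) gives
$$
0\le Ef(S_n+\epsilon N)-Ef(S_n)\le C\epsilon^2\qquad\text{for }\beta/n\le\epsilon^2\le1.
$$
The same holds for $\tilde S_n$.

*Step 2: recursion.* Let $n\ge4\beta$. In $S_n+\epsilon N$, replace $\zeta_i$ by $\tilde\zeta_i$ for $i=1,\dots,n$. Step $i$ involves the function
$$
\psi_i(v)=Ef\Big(v+\epsilon N+n^{-1/2}\sum_{l<i}\tilde\zeta_l+n^{-1/2}\sum_{l>i}\zeta_l\Big).
$$
The random shift contains an independent Gaussian of covariance $\tau_i^2I$, where $\tau_i^2=\epsilon^2+(i-1)/(2n)$. With $\bar a=\max_{n/2\le m<n}a_m$, we claim that
$$
|\nabla^4\psi_i(v)|\le C(1+|v|)^p(1+\bar a\tau_i^{-4}). \tag{8}
$$
For $i>n/2$ we have $\tau_i^2\ge1/8$, and (8) follows by differentiating the Gaussian density.

For $i\le n/2$, define $\tilde\psi_i$ by also replacing $\zeta_l$ by $\tilde\zeta_l$ for $l>i$. Its Gaussian component has variance at least $1/4$, so $|\nabla^4\tilde\psi_i(v)|\le C(1+|v|)^p$. The definition of $a_{n-i}$, applied to shifted and rescaled copies of $f$, shows that
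$$
(\psi_i-\tilde\psi_i)(v)=E\chi(v+\tau_iN)\quad\text{with}\quad|\chi(v)|\le C\bar a(1+|v|)^p.
$$
Differentiating the Gaussian density four times proves (8).

Three moments match, so step $i$ costs at most $C\beta n^{-2}(1+\bar a\tau_i^{-4})$. Since $n^{-1}\sum_i\tau_i^{-4}\le3\epsilon^{-2}$,
$$
a_n\le C\epsilon^2+\frac{C_1\beta}{n\epsilon^2}\,\bar a
$$
for some $C_1\ge1$. For $n\ge4C_1\beta$, choose $\epsilon^2=4C_1\beta/n$ to get $a_n\le C\beta/n+\bar a/4$. For $\beta\le n<4C_1\beta$, we have $a_n\le C$. Induction on $n$ proves the lemma. $\square$

**Proposition 8.** Under (H1), the difference $G=Ef(Z^\circ)-Ef(Z)$ satisfies:

* (a) $|G|\le C\rho$;
* (b) $|G|\le C(\rho^p+k^{-1})$ for the sum statistic;
* (c) $G\ge0$ for the sum statistic with $p\ge3$;
* (d) $|G|\le C/k$ under (ND).

*Proof.* Let $\Sigma=\operatorname{Cov}(Z)$. Put $\tilde y=(\Sigma/(2n))^{1/2}N+Uy$, where the independent variable $U$ equals $2$ with probability $1/8$ and $0$ otherwise. Then $y$, $Vy$ and $\tilde y$ have the same moments up to order three. In (a), (b) and (d) we compare both $Z$ and $Z^\circ$ with $\sum_i\tilde y_i$.

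By (H1), $nE|y|^M\le C\rho^M$, or $|y|\le C\rho$ if $M=\infty$. Splitting at $|y|=\rho$ proves the following for $x=y$ and every unit vector $e$:
$$
nE\,|x|^r(e\cdot x)^2\le C\rho^r(e^\top\Sigma e+\rho^2),\qquad 0\le r\le p+1. \tag{9}
$$
It also holds for $x=Vy$ and $x=\tilde y$, by independence and the bounds $n^{-1/2}\le\rho$ and $E|y|^r\le C\rho^r$.

*(a)* Adding $\rho N$ to any of the three sums changes the expectation of $f$ by $O(\rho)$. After adding it, replace the summands by $\tilde y_i$ one at a time. At step $i$, the remaining sum contains an independent Gaussian with covariance $\Sigma_i=\rho^2I+(i-1)\Sigma/(2n)$.

Let $\psi_i(v)$ be the expectation of $f$ at $v$ plus that remaining sum. Put one derivative on $f$ and three on the Gaussian density. This gives
$$
|\nabla^4\psi_i(v)[x,x,x,x]|\le C(1+|v|)^{p-1}|x|\,|\Sigma_i^{-1/2}x|^3.
$$
Let $\lambda_j$ be the eigenvalues of $\Sigma$. Apply (9) along the eigenvectors, with $r=2$ and $r=p+1$. The total replacement error is at most
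$$
C\sum_{j=1}^J\frac1n\sum_{i=1}^n\frac{\rho^2(\lambda_j+\rho^2)}{\{\rho^2+(i-1)\lambda_j/(2n)\}^{3/2}}
\le C\Big(\rho+\frac1{n\rho}+\rho^2\int_{\rho^2}^\infty t^{-3/2}dt\Big)\le C\rho.
$$

*(d)* Multiply the three summands by $\sqrt n\,\Sigma^{-1/2}$. By (H1) and (ND), Lemma 7 applies with $\beta=1/\delta$ to a constant multiple of $f(\Sigma^{1/2}\,\cdot)$. Here $\beta/n=1/k$.

*(b)* It suffices to treat $J=1$ and $f(v)=v_+^p$. Write $\Sigma=\sigma^2$. If $\sigma\le\rho$, then (9) and Rosenthal's inequality give $E|Z|^p+E|Z^\circ|^p\le C\rho^p$.

If $\sigma>\rho$, interpolating between the second and $M$th moments gives
$$
E|\sqrt n\,y/\sigma|^r\le C\beta^{(r-2)/2},\qquad \beta=n(\rho/\sigma)^{2\gamma}=\sigma^{-2\gamma}/\delta.
$$
For large $n$ we have $1\le\beta\le n$. Lemma 7 and homogeneity give $|G|\le C\sigma^{p-2\gamma}/k$. For $\rho\le\sigma\le C$, this is at most $C(\rho^p+1/k)$.

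*(c)* Again take $J=1$. Now $f''$ is convex. Weighting by $V^2$ defines a probability measure under which $V$ has mean $EV^3=1$. For fixed $v,y$, Taylor's formula and Jensen's inequality give
$$
\begin{aligned}
Ef(v+Vy)-f(v)&=y^2\int_0^1(1-t)E[V^2f''(v+tVy)]\,dt\\
&\ge y^2\int_0^1(1-t)f''(v+ty)\,dt=f(v+y)-f(v)-f'(v)y.
\end{aligned}
$$
Since $Ey_i=0$, each replacement of $y_i$ by $V_iy_i$ can only increase the expectation. $\square$

## 5. Proof of Theorem 1

We have
$$
\frac{\rho^r}{\sqrt\delta}=\big(nh^{(1+\gamma/r)d}\big)^{-r/(2\gamma)},\qquad \frac1{k\sqrt\delta}=\frac1{nh^{3d/2}}. \tag{10}
$$
So Lemma 6 and Proposition 8 give $\Delta=o(\sqrt\delta)$ in cases (a), (b) and (d). In case (c) they give $\Delta\ge-o(\sqrt\delta)$.

Choose $A(s)=\{j:u_j(s)\ge-c_L/2\}$. With probability tending to one,
$$
\sup|\hat Z|\le c_L/4,\qquad \hat c\ge c_L,\qquad \tfrac12\le\sigma_{n,j}/\hat\sigma_j\le\tfrac32\ \text{ everywhere}.
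$$
On this event, $\hat u_j=\hat Z_j+u_j\sigma_{n,j}/\hat\sigma_j$ satisfies $\hat u_j\le\hat Z_j\le\hat c$. It is at most $0$ for $j\notin A(s)$, and at least $-\hat c$ for $j\in A(s)$. Hence
$$
\hat\theta\le F(\hat Z),\qquad \hat\theta^*\ge F(\hat Z^*).
$$

The functional $F^{1/p}$ is Lipschitz on $L^p(Q)$. By (1) and (H3), $F(\hat Z)=T+o_P(\sqrt\delta)$ and $F(\hat Z^*)=T^*+o_{P^*}(\sqrt\delta)$. Also $F(\hat Z^*)\ge T^*-C(1+T^*)e^*$, where $e^*=\mathcal E^*\wedge1$, and
$$
E^*[(1+T^*)e^*]\le(1+E^*T^*)E^*e^*+(\operatorname{Var}^*T^*)^{1/2}(E^*e^*)^{1/2}=o_P(\sqrt\delta).
$$
Thus $E^*\hat\theta^*\ge E^*T^*-o_P(\sqrt\delta)$.

Pass to a subsequence with $\omega_n\to\omega$. Proposition 5 gives
$$
c^*\ge ET+\Delta+\sqrt\delta\,\max\{z\omega,\eta\}-o_P(\sqrt\delta). \tag{11}
$$
The limiting rejection probability is therefore at most $P(\omega N\ge\max\{z\omega,\eta\})$. This is at most $\alpha$, and it is zero if $\omega=0$. $\square$

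The mean form of (H3) was used only to bound $E^*\hat\theta^*$. The weaker condition $\mathcal E^*=o_{P^*}(\sqrt\delta)$ suffices whenever $\omega>0$. It suffices in all cases if the bootstrap mean in $c^*$ is replaced by the bootstrap median.

## 6. Proof of Theorem 2

First we check (H2) on $\mathcal P(L)$. For $\hat c=\infty$, take $c_L$ large. Otherwise, truncate $Y$ at a large multiple of $n^{1/M}$. This changes the sample with small probability and changes the mean of the normalized sum by $o(1)$. Given the $X_i$, the windows cut out at most $(n+1)^{2d}$ subsets of the sample. With probability tending to one, each has at most $Ck$ points. Bernstein's inequality gives
$$
\sup|Z|=O_P\big(\sqrt{\log n}+n^{1/M}k^{-1/2}\log n\big)=O_P(\sqrt{\log n})
$$
when $k\ge n^{2/M}\log n$. This is Assumption A3 of [LSW].

In this model take $A(s)=\{1,\dots,J\}$. Then $\hat\theta=T$, and $\hat\theta^*\le T^*$ for every $\hat c$. Proposition 5 therefore gives the reverse of (11):
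$$
c^*\le ET+\Delta+\sqrt\delta\,\max\{z\omega_n,\eta\}+o_P(\sqrt\delta), \tag{12}
$$
with equality under (H2). The quantity $G$ does not depend on $s$, and $\Delta=Q(\mathcal S)G+o(\sqrt\delta)$. Write $I_i=1\{|X_i-x|_\infty\le h/2\}$, so that $EI_i=\delta$.

**Part (i).** Let $\Pi\sim\text{Poisson}(\lambda)$ and
$$
g_r(\lambda)=E\Big(\sum_{i\le\Pi}V_i\Big)_+^r-E(\Pi-\lambda)_+^r=\lambda(EV_+^r-1)+O(\lambda^2)\qquad(\lambda\downarrow0).
$$
We have $EV_+^2=1-e^{-1}$ and $EV_+^3=1+e^{-1}$. Since $EV_+^r$ is increasing and log-convex in $r$, it is less than $1$ for $1\le r\le2.59$. For each such $r$, $g_r(\lambda)<0$ when $\lambda$ is small. We fix such a $\lambda$ in each case below.

Let $B\sim\text{Bernoulli}(\lambda/k)$ and $Y'=\ell k^{1/M}(B-\lambda/k)$, so that $\|Y'\|_M\le C\ell$. Let $\varepsilon$ be an independent random sign. Denote by $Z'$ and $Z''$ the normalized sums formed from $Y'$ and $\varepsilon$. Computing characteristic functions gives
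$$
\Big(Z'',\frac{Z'}{\ell\rho}\Big)\Rightarrow(N,\Pi-\lambda),\qquad \Big(Z''^{\circ},\frac{Z'^{\circ}}{\ell\rho}\Big)\Rightarrow\Big(N,\sum_{i\le\Pi}V_i\Big).
$$
All moments stay bounded, by Rosenthal's inequality.

*Sum statistic.* The inequalities $p\le2\gamma$ and $M\ge2p+4$ imply $p\le(1+\sqrt{17})/2<2.59$. Take $Y=(Y',0,\dots,0)$. Then
$$
G=(\ell\rho)^p\{g_p(\lambda)+o(1)\}.
$$

*Max statistic.* Take $Y=(\varepsilon,\varepsilon+Y',0,\dots,0)$, so that $\Lambda(Z)=(Z''+Z'_+)_+^p$. Then
$$
\frac{\Lambda(Z)-(Z'')_+^p}{\ell\rho}\Rightarrow pN^{p-1}1\{N>0\}(\Pi-\lambda)_+,
$$
and the left side is uniformly integrable. The analogous statement holds for $Z^\circ$. Proposition 8(d), applied to $Z''$, shows that the subtracted terms differ in expectation by $O(1/k)=o(\rho)$. Hence
$$
G=\ell\rho\,\{pE[N^{p-1};N>0]\,g_1(\lambda)+o(1)\}.
$$

In both cases, Lemma 4 bounds $\limsup\omega_n$ by a constant independent of $\ell$. By (10), along a subsequence on which $nh^{\kappa d}$ is bounded, $\limsup\Delta/\sqrt\delta$ tends to $-\infty$ as $\ell\to\infty$. Now (12) and Chebyshev's inequality prove the first assertion.

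If $nh^{\kappa d}\to0$, then $\Delta/\sqrt\delta\to-\infty$ for fixed $\ell$. This remains true after rescaling $Y$ into $\mathcal P(L)$, which proves the second assertion.

**Part (ii).** Given the $X_i$ and $V_i$, the variables $Z/L$ and $Z^\circ/L$ are centered normal. Their variances are $k^{-1}\sum I_i$ and $k^{-1}\sum V_i^2I_i$. These two averages have mean one. Since $EV^4=4$, their own variances are $(1-\delta)/k$ and $(4-\delta)/k$. Their $r$th absolute central moments are $O(k^{-r/2})$.

For $a\ge0$,
$$
a^{p/2}=1+\tfrac p2(a-1)+\tfrac{p(p-2)}8(a-1)^2+O(|a-1|^3+|a-1|^{p+3}).
$$
Therefore
$$
G=\frac{3p(p-2)}{8k}L^pEN_+^p+O(k^{-3/2}).
$$
The variable $\sum_iY_i/(L\sqrt n)$ has variance one, and its covariance with $T$ is $\sqrt\delta\,L^{-1}\int E(Z_s)_+^{p+1}$. Hence $\omega_n\ge cL^p$ for large $n$. Choose $L$ so that $zcL^p\ge\eta$. Equality in (12) and Proposition 5 give the claim, with $t_n=kQ(\mathcal S)G/\omega_n$. $\square$

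## 7. Proof of Theorem 3

We use Theorem 1.1 of Zaitsev (1987), combined with Strassen's theorem. Suppose independent centered vectors $\zeta_i$ satisfy
$$
|E(t\cdot\zeta_i)^2(u\cdot\zeta_i)^{m-2}|\le\tfrac12m!\,(a|u|)^{m-2}E(t\cdot\zeta_i)^2\qquad\text{for all }t,u\text{ and }m\ge3.
$$
Then for each $\lambda>0$, their sum can be coupled with a centered Gaussian of the same covariance so that the distance exceeds $\lambda$ with probability at most $Ce^{-\lambda/(Ca)}$. Here $C$ depends only on the dimension.

Put $H_s=f_s(Z_s+w_s)-f_s(Z_s)$ and $H_s^*=f_s(Z_s^*+w_s^*)-f_s(Z_s^*)$. Both have second moment $O(1/k)$. The variables $H_s$ and $E^*H_s^*$ are local in the data, and $H_s^*$ is conditionally local in the bootstrap sample. Lemma 4 gives
$$
\operatorname{Var}\int H_s+\operatorname{Var}\int H_s^*\le C\delta/k.
$$
So the conclusions of Proposition 5 hold for $F(Z+w)$ and $F(Z^*+w^*)$.

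Let $\epsilon=(k^{-1/2}+n^{-1/4})\log n$. The bandwidth condition implies $k\ge n^{1/3}$ eventually, and $\epsilon^2=o(\sqrt\delta)$. In view of Proposition 8(d) and Section 5, it remains to prove
$$
|EH_s-EH_s^*|\le C\epsilon^2. \tag{13}
$$

Fix $s$. The summands $(\mathbf y_i,V_i\mathbf y_i)$ satisfy Zaitsev's condition with $a=Ck^{-1/2}$. Indeed, their two blocks are uncorrelated, $|\mathbf y_i|\le Ck^{-1/2}$, and $E(1+|V|)^m\le C^mm!$.

Outside an event of probability $O(n^{-2})$, we have $|\Pi-n|\le C\sqrt{n\log n}$ in (6) and $\hat P|\mathbf b_s|^2\le C\delta$. Bernstein's inequality then gives $|\mathbf Z^*-\mathbf Z^\circ|\le C\epsilon$ outside a further such event. Hence there are independent $\mathbf g,\mathbf g^*\sim N(0,\operatorname{Cov}\mathbf Z)$ such that, with probability $1-O(n^{-2})$,
$$
|\mathbf Z-\mathbf g|+|\mathbf Z^*-\mathbf g^*|\le C\epsilon,\qquad |\mathbf g|+|\mathbf g^*|\le C\sqrt{\log n}.
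$$
Let $g,g^*$ denote their first $J$ coordinates. On this event $|w^*|\le C\epsilon$, and replacing $\mathbf Z,\mathbf Z^*$ by $\mathbf g,\mathbf g^*$ changes $w^*$ by $O(\epsilon^2)$. In the notation of Lemma 7,
$$
H^*=\nabla f(g^*)\cdot w^*+D(g^*,Z^*+w^*-g^*)-D(g^*,Z^*-g^*).
$$
Both $D$ terms lie in $[0,\Omega(g^*,C\epsilon)]$. By (ND) and (7) for Gaussian summands, $E\Omega(g^*,C\epsilon)\le C\epsilon^2$. The exceptional event contributes $O(1/n)$, by Cauchy–Schwarz. Finally, $E[\nabla f(g^*)\cdot q'(\mathbf g^*,\mathbf g)]=0$ by independence. Therefore
$$
EH^*=k^{-1/2}E[\nabla f(g)\cdot q(\mathbf g,\mathbf g)]+O(\epsilon^2).
$$
The same computation gives the same expression for $EH$, which proves (13). $\square$

**Examples.** Let $\hat\mu_s=k^{-1}\sum_i\mathbf b_s(\xi_i)$ be a vector of kernel averages with bounded responses and Lipschitz kernels. Suppose $\hat v=\Psi(\hat\mu_s)$, $v_n=\Psi(E\hat\mu_s)$ and $r_{n,j}=\sqrt k$. Suppose also that $\Psi$ and $1/\hat\sigma_j$, as functions of $\hat\mu_s$, are bounded together with their first three derivatives on a ball of fixed radius around $E\hat\mu_s$. The linear term of $\hat Z$ can be included in $\mathbf b_s$ as its first $J$ coordinates.

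Bernstein's inequality on a polynomial grid keeps $\hat\mu_s$ and $\hat\mu_s^*$ in these balls with probability $1-O(1/n)$. Taylor's formula then gives the expansions in Theorem 3, with remainder at most $C(1+|\mathbf Z_s|+|\mathbf Z_s^*|)^3/k$. Its expected $L^p(Q)$ norm is $O(1/k)=o(\sqrt\delta)$. This applies to studentized kernel averages and to Nadaraya–Watson ratios whose population denominators are bounded away from zero.
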